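\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}{\par\noindent{\bf[Proof]} }%
                      {$\blacksquare$\par\vspace{0.5\baselineskip}}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}%
  {\baselineskip}{-0.2\parindent}{\normalfont\normalsize\bfseries}}
\makeatother

\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\bb}{\overline\beta}
\newcommand{\wt}{\widehat\tau}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
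\DeclareMathOperator{\Lie}{Lie}

\title{Regular characters of $G(O)$ and\\ Schur multipliers over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Let $O$ be the ring of integers of a non-Archimedean local field $F$. We write $\p=\varpi O$ for the maximal ideal and $\F$ for the residue field, of order $q$ and characteristic $p$. We put $O_i=O/\p^i$, and a bar over an element denotes reduction modulo $\p$. Choose an additive character $\tau$ of $F$ which is trivial on $O$ but not on $\p^{-1}$, and put $\wt(\overline x)=\tau(\varpi^{-1}x)$.

Let $G$ be a smooth affine group scheme over $O$, with Lie algebra $\g_O$, and put $\g=\g_O\otimes\F$. Every irreducible continuous representation of $G(O)$ comes from one of the finite groups $G_r=G(O_r)$. Fix $r\geq2$, put
$$
 m=\lfloor r/2\rfloor,\qquad l=r-m,
$$
and let $K_i$ be the kernel of $G_r\to G_i$. The group $K_l$ is commutative. Its characters $\psi_\beta$ are indexed by the linear forms $\beta\in\g_O^*$ modulo $\p^m$. For $GL_n$ we identify $\beta\in M_n(O)$ with the form $X\mapsto\tr(\beta X)$. The approach of Shintani \cite{Shintani} and Hill \cite{Hill-reg} is to describe, for each $\beta$, the set $\Irr(G_r\mid\psi_\beta)$ of the irreducible representations which contain $\psi_\beta$. Let $G_\beta\subset G$ and $H\subset G\otimes\F$ be the stabilizer group schemes of $\beta$ and $\bb$. When $G_\beta$ is smooth, one hopes for a bijection
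\begin{equation}
 \Irr(G_\beta(O_r)\mid\psi_\beta)\longrightarrow\Irr(G_r\mid\psi_\beta).
\label{eq:hope}
\end{equation}
The set on the left consists of the irreducible representations on which $G_\beta(O_r)\cap K_l$ acts by $\psi_\beta$. For even $r$ this is easy. For odd $r$ one has to extend certain Heisenberg representations $\pi_\psi$ of $K_m$, and the obstruction is a Schur multiplier $c(\psi)$.

Takase \cite[Th.\,3.2.2]{Takase1} parametrized $\Irr(G_r\mid\psi_\beta)$ for $G=GL_n$ and regular $\bb$, under the hypothesis that every $c(\psi)$ is trivial. He verified the hypothesis when $p$ is odd and the characteristic polynomial is separable, and when $p>7$ and $\bb$ is split with Jordan blocks of size at most $4$. For regular $\bb$ in $GL_n$ it is now known in general, by Krakovski, Onn and Singla \cite{KOS} for odd $p$ and by Stasinski and Stevens \cite{SS} for all $p$.

For other groups less is known. Unitary, symplectic and orthogonal groups are treated for odd $p$ in \cite{KOS,Shechter}, and regular semisimple orbits of reductive groups in \cite{CS}. Takase conjectured in \cite[2.8]{Takase2} that the multiplier is trivial for every reductive $G$ and every smoothly regular $\bb$, if $p$ is large. In \cite{Takase3} he proved the triviality when $p$ is odd, $G\subset GL_n$ and $\bb$ is regular in $GL_n$. The last condition excludes, for instance, the regular nilpotent elements in types $F_4,E_6,E_7,E_8$.

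For non-regular orbits of $GL_n$ at odd level there are Hill's strongly semisimple representations \cite{Hill-ss}. Monteiro \cite{Monteiro} points out a problem in their construction, and constructs the super stable representations for odd $p$. The group $GL_3$ is treated for $p>3$ by Onn, Prasad and Singla \cite{OPS}, following \cite{AKOV}. Chen \cite{Chen} gives an explicit reduction to nilpotent orbits at even level.

In this paper we prove two results, with no restriction on $p$.

The first concerns an arbitrary reductive $G$, with centre $Z$. If $\bb$ is smoothly regular, that is $\dim\Lie H=\rk G$, then the multipliers $c(\psi)$ are trivial on $(ZH^0)(\F)$ (Theorem \ref{th:vanishing}). So the bijection \eqref{eq:hope} exists whenever $H=ZH^0$ (Theorem \ref{th:regular}). This covers all regular orbits of all reductive groups in very good characteristic, and proves the conjecture of \cite{Takase2}. It also covers all regular orbits of the unramified unitary groups for $p=2$.

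The second determines how far regularity can be dropped for $GL_n$. For each irreducible factor $\phi$ of the characteristic polynomial of $\bb\in M_n(\F)$, the exponents of the elementary divisors $\phi^j$ of $\bb$ form a partition. We show that \emph{the multipliers $c(\psi)$ are all trivial if and only if}
\begin{equation}
 \text{\emph{each of these partitions has the form $(d)$, $(d-1,1)$ or $(1^d)$}}
\tag{$*$}
\end{equation}
(Theorem \ref{th:classification}). Under $(*)$ we obtain \eqref{eq:hope} for every $\beta$ with smooth centralizer, commutative or not (Theorem \ref{th:gln}). This includes the regular and the strongly semisimple representations. If $(*)$ fails, then some $\pi_\psi$ does not extend to its stabilizer, and the two sides of \eqref{eq:hope} can have different cardinalities (Theorem \ref{th:failure}).

Our basic idea is to avoid computing the cocycle. We replace $\beta$ by a form $\beta+\varpi^m\lambda$ adapted to $\psi$, and let the stabilizer of the new form act on an induced model of $\pi_\psi$. The change of lift is in the spirit of \cite{KOS}. The passage to a Sylow $p$-subgroup and a parabolic subgroup, which takes the place of the Weil representation, is taken from \cite{SS}. Section \ref{sec:general} makes these devices available without a matrix realization of $G$, and section \ref{sec:regular} applies them to reductive groups. Sections \ref{sec:finite} and \ref{sec:gln} deal with $GL_n$. The dichotomy found there is related to the shadow-preserving lifts of \cite{AKOV}, which exist in type $A_2$ but, as Zordan \cite{Zordan} showed, not always for $\mathfrak{sl}_4$.

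Two cases are left open. We do not treat regular elements whose stabilizer is not smooth. If $H\neq ZH^0$, which can happen for small $p$, we parametrize only the representations of a normal subgroup of the stabilizer of $\psi_\beta$.

\section{General description of the characters}
\label{sec:general}

\subsection{}\label{subsec:twisted}
Let $V$ be a finite dimensional $\F$-vector space with a bilinear form $B$. Let $\mathfrak A(V)$ be the $\CC$-algebra with basis $u_X$ ($X\in V$) and multiplication
$$
 u_Xu_Y=\wt(B(X,Y))\,u_{X+Y}.
$$
We call its modules \emph{$B$-representations} of $V$, and write $\pi(X)$ for $\pi(u_X)$. Let $V_0$ be the radical of the alternating form $B(X,Y)-B(Y,X)$. The algebra $\mathfrak A(V)$ is semisimple, and it is free over its centre $\mathfrak A(V_0)$. So the irreducible $B$-representations $\pi_\kappa$ are indexed by their central characters $\kappa$, which are the one-dimensional $B$-representations of $V_0$. We have $\dim\pi_\kappa=|V/V_0|^{1/2}$. Two such $\kappa$ differ by an additive character of $V_0$.

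Suppose that a finite group $S$ acts linearly on $V$ and preserves $B$ and $\kappa$. Then there are operators $U(s)$ with $U(s)\pi_\kappa(X)U(s)^{-1}=\pi_\kappa(sX)$. They form a projective representation of $S$, whose class we denote by $c(\kappa)\in H^2(S,\CC^\times)$.

The class of a projective representation is annihilated by its degree, as one sees by taking determinants. Hence \emph{if the degree is a power of $p$, the class is trivial as soon as it is trivial on a Sylow $p$-subgroup}.

\begin{lem}\label{lem:induction}
Let $V_2\subset V_1\subset V$ be subspaces with $V_0\subset V_1$ and $B(V_1,V_2)=B(V_2,V_1)=0$. Let $\sigma$ be an irreducible $B$-representation of $V_1/V_2$ such that
$$
 |V/V_1|\cdot\dim\sigma=|V/V_0|^{1/2}.
$$
Then $\mathfrak A(V)\otimes_{\mathfrak A(V_1)}\sigma$ is $\pi_\kappa$, where $\kappa$ is the scalar function by which $V_0$ acts on $\sigma$. If $S$ preserves $V_1$, $V_2$ and the central character of $\sigma$, and the class attached to $\sigma$ is trivial, then $c(\kappa)$ is trivial.
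\end{lem}
\begin{proof}
The centre $\mathfrak A(V_0)$ acts by $\kappa$ on the induced module, which has the dimension of $\pi_\kappa$. If $U_\sigma$ is a linear representation of $S$ by intertwining operators of $\sigma$, put $U(s)(a\otimes v)=s(a)\otimes U_\sigma(s)v$.
\end{proof}

\subsection{}\label{subsec:heisenberg}
Let $I$ be the augmentation ideal of $O[G]$. For $a\in I$ let $da$ be its class in $I/I^2=\g_O^*$. If $k\in K_i$, then $a(k)\in\varpi^iO_r$. Given $\beta\in\g_O^*$, choose $f\in I$ with $df=\beta$, and put
$$
 \varphi_f(k)=\tau\left(\varpi^{-r}f(k)\right)\qquad(k\in K_m).
$$
The restriction $\psi_\beta$ of $\varphi_f$ to $K_l\simeq\g_O\otimes O_m$ is a character which does not depend on $f$. Its stabilizer $G_r(\psi_\beta)$ is the inverse image of $G_\beta(O_m)$. By Clifford theory \cite[Th.\,6.11]{Isaacs}, induction is a bijection of $\Irr(G_r(\psi_\beta)\mid\psi_\beta)$ onto $\Irr(G_r\mid\psi_\beta)$.

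For the rest of this subsection let $r=2m+1$ be odd. For $k\in K_m$ define $X_k\in\g$ by $da(X_k)=\varpi^{-m}a(k)\bmod\p$. Since $G$ is smooth, $k\mapsto X_k$ induces an isomorphism $K_m/K_l\simeq\g$. We denote the inverse image of a subspace $V\subset\g$ by $K_m(V)$. Write the comultiplication of $f$ as $f\otimes1+1\otimes f+\sum a_i\otimes b_i$ with $a_i,b_i\in I$, and put $B_f(X,Y)=\sum da_i(X)\,db_i(Y)$. This form on $\g$ depends only on $\overline f$, and
\begin{gather*}
 \varphi_f(kk')=\varphi_f(k)\varphi_f(k')\,\wt(B_f(X_k,X_{k'})),\\
 B_f(X,Y)-B_f(Y,X)=\bb([X,Y]).
\end{gather*}
Consequently the formula
\begin{equation}
 \Pi(k)=\varphi_f(k)\,\pi(X_k)
\label{eq:dictionary}
\end{equation}
matches the $B_f$-representations $\pi$ of $V$ with the representations $\Pi$ of $K_m(V)$ on which $K_l$ acts by $\psi_\beta$. This correspondence is compatible with induction.

The radical of $\bb([X,Y])$ is $\h=\Lie H$. Let $Y(\psi_\beta)$ be the set of the characters of $K_m(\h)$ which extend $\psi_\beta$. By subsection \ref{subsec:twisted}, each $\psi\in Y(\psi_\beta)$ lies under a unique irreducible representation $\pi_\psi$ of $K_m$. Its dimension is $|\g/\h|^{1/2}$, and these representations exhaust $\Irr(K_m\mid\psi_\beta)$.

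\begin{lem}\label{lem:invariance}
Let $Q\subset G\otimes\F$ be a smooth closed subgroup with Lie algebra $\q$, and let $c\in G_\beta(O)$. Suppose that the functions $\overline f(\overline cx\overline c^{\,-1})$ and $\overline f(x)$ agree on $Q$. Then $\varphi_f(ckc^{-1})=\varphi_f(k)$ for all $k\in K_m(\q)$.
\end{lem}
\begin{proof}
The function $f(cxc^{-1})-f(x)$ belongs to $I$ and has differential $0$. So it equals $\sum a_ib_i$ with $a_i,b_i\in I$, and
$$
 \varphi_f(ckc^{-1})\varphi_f(k)^{-1}=\wt\Big(\sum da_i(X_k)\,db_i(X_k)\Big).
$$
Let $I_Q$ be the augmentation ideal of $\F[Q]$. Since $Q$ is smooth, $I_Q^2/I_Q^3=\mathrm{Sym}^2\q^*$. The function $\sum\overline a_i\overline b_i$ vanishes on $Q$, so the quadratic form $\sum da_i\,db_i$ vanishes on $\q$.
\end{proof}

\subsection{}\label{subsec:clifford}
Let $\C\subset G_r$ be the image of a subgroup of $G_\beta(O)$. Suppose first that $r$ is odd. Then $k\mapsto X_k$ maps $\C\cap K_m$ into $\h$, and we assume that it maps onto $\h$. This holds for $\C=G_\beta(O_r)$ when $G_\beta$ is smooth.

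Let $\C_\psi$ be the stabilizer of $\psi\in Y(\psi_\beta)$, and $\overline\C_\psi$ its image in $H(\F)$. Lemma \ref{lem:invariance} with $Q=G\otimes\F$ and \eqref{eq:dictionary} show that
\begin{equation}
 \pi_\psi(ckc^{-1})=\pi_\psi(k)\qquad(c\in\C\cap K_1,\ k\in K_m).
\label{eq:k1-trivial}
\end{equation}
So there is a projective representation $U_\psi$ of $\overline\C_\psi$ such that
$$
 \pi_\psi(ckc^{-1})=U_\psi(\overline c)\,\pi_\psi(k)\,U_\psi(\overline c)^{-1}\qquad(c\in\C_\psi).
$$
We denote its class by $c(\psi)\in H^2(\overline\C_\psi,\CC^\times)$. Its inflation to $\C_\psi$ is the multiplier considered in \cite{Takase1,Takase2}.

\begin{prop}\label{prop:clifford}
Suppose that $r$ is even, or that $c(\psi)$ is trivial for all $\psi\in Y(\psi_\beta)$. Then there is a bijection $\xi\mapsto\sigma_\xi$ of $\Irr(\C\mid\psi_\beta)$ onto $\Irr(\C K_m\mid\psi_\beta)$. The ratio $\dim\sigma_\xi/\dim\xi$ is $1$ for even $r$ and $|\g/\h|^{1/2}$ for odd $r$.
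\end{prop}
\begin{proof}
For even $r$ put $\sigma_\xi(ck)=\xi(c)\psi_\beta(k)$. Let $r$ be odd. Since $K_m(\h)=(\C\cap K_m)K_l$, restriction identifies $Y(\psi_\beta)$ with $\Irr(\C\cap K_m\mid\psi_\beta)$. So both sets in the statement are partitioned according to the $\C$-orbits in $Y(\psi_\beta)$. By Clifford theory it is enough to match $\Irr(\C_\psi\mid\psi)$ with $\Irr(\C_\psi K_m\mid\pi_\psi)$ for one $\psi$ in each orbit. Choose $U_\psi$ to be a homomorphism, and send $\eta\in\Irr(\C_\psi\mid\psi)$ to
\begin{equation}
 ck\longmapsto\eta(c)\otimes U_\psi(\overline c)\,\pi_\psi(k)\qquad(c\in\C_\psi,\ k\in K_m).
\label{eq:construction}
\end{equation}
This is well defined, because $\C\cap K_m$ acts by $\psi$ under both $\eta$ and $\pi_\psi$. The inverse map sends $\sigma$ to $\mathrm{Hom}_{K_m}(\pi_\psi,\sigma)$, on which $c$ acts by $T\mapsto\sigma(c)TU_\psi(\overline c)^{-1}$.
\end{proof}

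For odd $r$ the bijection depends on the choice of the homomorphisms $U_\psi$.

\section{Regular characters of a reductive group}
\label{sec:regular}
In this section $G$ is a reductive group scheme over $O$, with connected fibres and centre $Z$. Recall that $Z$ is flat and of multiplicative type. A linear form $\lambda$ on the Lie algebra of a reductive group over a field is called \emph{smoothly regular} if the Lie algebra of its stabilizer has dimension equal to the rank.

\subsection{}
We begin with the structure of the stabilizers. The following fact goes back to \cite{KW}.

\begin{lem}\label{lem:borel}
Let $\mathbf G$ be a connected reductive group over an algebraically closed field, and let $\lambda\in(\Lie\mathbf G)^*$. There is a Borel subgroup $\mathbf B$, with unipotent radical $\mathbf N$, such that $\lambda(\Lie\mathbf N)=0$ and $\dim\mathbf B_\lambda\geq\rk\mathbf G$. If $\lambda$ is smoothly regular, then $\mathbf G_\lambda$ is smooth of dimension $\rk\mathbf G$, and $\mathbf G_\lambda^0\subset\mathbf B$.
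\end{lem}
\begin{proof}
Take a split model of $\mathbf G$ over $\mathbb Z$. The pairs $(\mathbf B,\lambda)$ with $\lambda(\Lie\mathbf N)=0$ form a projective scheme over the affine space $(\Lie\mathbf G)^*_{\mathbb Z}$. The image is closed. It contains the fibre of characteristic $0$, where an invariant form reduces the claim to the fact that every element lies in a Borel subalgebra. So the image is the whole space.

The group $\mathbf B$ acts trivially on $\Lie\mathbf B/\Lie\mathbf N$. Hence the $\mathbf B$-orbit of $\lambda$ lies in $\lambda+(\Lie\mathbf B)^\perp$, which has dimension $\dim\mathbf B-\rk\mathbf G$. This gives the inequality. The last assertion follows from $\dim\mathbf B_\lambda\leq\dim\mathbf G_\lambda\leq\dim\Lie\mathbf G_\lambda$.
\end{proof}

\begin{lem}\label{lem:closure}
Let $\mathbf G$ be reductive over a discrete valuation ring $R$, and let $\lambda\in(\Lie\mathbf G)^*$ have smoothly regular reduction. The schematic closure $D$ of the generic fibre of $\mathbf G_\lambda$ is a smooth open subgroup scheme of $\mathbf G_\lambda$, and it contains the centre of $\mathbf G$.
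\end{lem}
\begin{proof}
The group scheme $D$ is flat, so its two fibres have the same dimension. This is at least the rank, by Lemma \ref{lem:borel}. The special fibre of $\mathbf G_\lambda$ is smooth, of dimension equal to the rank. So the special fibre of $D$ is open in it, and $D$ is smooth.

Let $\mathfrak a$ be the ideal of $D$ in $\mathbf G_\lambda$. As $D$ is flat, the reduction of $\mathfrak a$ is the ideal of the special fibre of $D$ in that of $\mathbf G_\lambda$. By Nakayama's lemma $\mathfrak a$ vanishes at the points of the special fibre of $D$. It also vanishes on the generic fibre, so $D$ is open. The centre is flat and fixes $\lambda$, so it lies in $D$.
\end{proof}

It follows by a classical specialization argument that \emph{$\mathbf G_\lambda^0$ is commutative for a smoothly regular $\lambda$ over any field}. Indeed, we may take the field $\Omega$ algebraically closed. Let $R$ be the ring of Witt vectors of $\Omega$, or $\Omega[[t]]$ in characteristic $0$, and lift $\mathbf G$ to a split group over $R$. The lifts of $\lambda$ are Zariski dense in the generic fibre, so one of them is regular semisimple there. For this lift the generic fibre of $D$ is a torus. Hence $D$ is commutative, and its special fibre contains $\mathbf G_\lambda^0$.

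Now let $\beta\in\g_O^*$ with $\bb$ smoothly regular. Put $H^\flat=ZH^0$, which is an open normal subgroup of $H$. For $A=O$ or $O_i$ put
$$
 G_\beta^\flat(A)=\{c\in G_\beta(A)\mid\overline c\in H^\flat(\F)\}.
$$

\begin{prop}\label{prop:stabilizer}
The group $G_\beta^\flat(O)$ is commutative, and it maps onto $G_\beta^\flat(O_i)$ for all $i\geq1$. The kernel of $G_\beta^\flat(O_{i+1})\to G_\beta^\flat(O_i)$ is $\h$.
\end{prop}
\begin{proof}
The special fibre of the smooth open subgroup $D\subset G_\beta$ of Lemma \ref{lem:closure} contains $H^\flat$. So $G_\beta^\flat(O_i)\subset D(O_i)$, and the assertions on the reduction maps follow from the smoothness of $D$.

Let $c\in G_\beta^\flat(O)$. Over an unramified extension of $O$ we can write $\overline c\in\overline zH^0$, where $z$ is an integral point of $Z$ (take a Teichm\"uller lift). The identity components of the fibres of $D$ form an open subgroup scheme \cite[VI$_{\rm B}$, 3.10]{SGA3}, and $z^{-1}c$ is a section of it. Hence $c$ lies in the group $Z\cdot(G_\beta\otimes F)^0$. The form $\beta$ is smoothly regular over $F$, by semicontinuity and Lemma \ref{lem:borel}. So this group is commutative.
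\end{proof}

\subsection{}
We will use the following theorem of Kempf \cite[Th.\,4.2]{Kempf}. Let a connected reductive group over a perfect field act on an affine variety, let $S$ be a closed stable subvariety, and let $x$ be a point, all defined over that field. If the closure of the orbit of $x$ meets $S$, then there is a cocharacter $\nu$, defined over the field, such that $\lim_{t\to0}\nu(t)x$ exists and lies in $S$.

\begin{prop}\label{prop:parabolic}
Let $\bb$ be smoothly regular and let $P$ be a $p$-subgroup of $H^\flat(\F)$. There is a parabolic $\F$-subgroup $Q$ of $G\otimes\F$, with unipotent radical $N$ and Lie algebras $\q\supset\n$, such that
\begin{enumerate}
\item $P\subset N(\F)$ and $\bb(\n)=0$,
\item $\h\subset\q$, and the radical of the form $\bb([X,Y])$ on $\q/\n$ has dimension $\rk G$.
\end{enumerate}
\end{prop}
\begin{proof}
The points of $Z$ over an algebraic closure of $\F$ have order prime to $p$, so $P\subset H^0$. Take $\mathbf B$ as in Lemma \ref{lem:borel} for $\lambda=\bb$. Then $P\subset\mathbf B$, and therefore $P\subset\mathbf N$. Let $G\otimes\F$ act on $(G\otimes\F)^P\times\g^*$ by conjugation and the coadjoint action. Put
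$$
 x=\big((c)_{c\in P},\bb\big),\qquad S=\{1\}\times\g^*.
$$
A strictly dominant cocharacter for $\mathbf B$ moves $x$ to a limit in $S$. By Kempf's theorem, so does some cocharacter $\nu$ defined over $\F$. The parabolic subgroup $Q$ attached to $\nu$ satisfies 1.

Let $\q_0$ be the radical of $\bb([X,Y])$ on $\q$. It contains $\n$. The quotient $\q_0/\n$ is the Lie algebra of the stabilizer of $\bb|_{\q/\n}$ in the reductive group $Q/N$, so $\dim\q_0\geq\dim\n+\rk G$ by Lemma \ref{lem:borel}. On the other hand, $\q_0$ lies in the orthogonal complement of $\q$ in $\g$ for the same form. That complement has dimension
$$
 \dim\g-\dim\q+\dim(\q\cap\h)=\dim\n+\dim(\q\cap\h)\leq\dim\n+\rk G.
$$
So equality holds throughout, which is 2.
\end{proof}

\subsection{}
Put $\C=G_\beta^\flat(O_r)$. By Proposition \ref{prop:stabilizer} it satisfies the assumptions of subsection \ref{subsec:clifford}. Let $r$ be odd. Then $\psi\in Y(\psi_\beta)$ is determined by its restriction to $\C\cap K_m$, and $\C$ is commutative. Hence $\C_\psi=\C$ and $\overline\C_\psi=H^\flat(\F)$.

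\begin{thm}\label{th:vanishing}
Let $G$ be reductive, $\bb$ smoothly regular and $r\geq3$ odd. Then $c(\psi)\in H^2(H^\flat(\F),\CC^\times)$ is trivial for all $\psi\in Y(\psi_\beta)$.
\end{thm}
\begin{proof}
Let $P$ be the Sylow $p$-subgroup of $H^\flat(\F)$. It suffices to show that $c(\psi)$ is trivial on $P$. Take $Q$ as in Proposition \ref{prop:parabolic}, and put $L=Q/N$.

We choose $f\in I$ with $df=\beta$ so that $\overline f|_Q$ is the pull-back of a function on $L$. To do this, take a function on $L$ which vanishes at $1$ and has differential $\bb|_{\q/\n}$. Pull it back to $Q$ and extend it to $G\otimes\F$. Add an element of the ideal of $Q$ to make the differential equal to $\bb$. Finally lift to $I$, and correct the lift by an element of $\varpi I$.

With this choice, $B_f$ on $\q$ is the pull-back of a form on $\q/\n$. Let $\sigma$ be any irreducible $B_f$-representation of $\q/\n$. By Proposition \ref{prop:parabolic},
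$$
 |\g/\q|\cdot\dim\sigma=q^{\dim\n+(\dim L-\rk G)/2}=|\g/\h|^{1/2}.
$$
So Lemma \ref{lem:induction} applies. Let $\kappa$ be the function by which $\h$ acts on $\sigma$. The characters $\psi$ and $k\mapsto\varphi_f(k)\kappa(X_k)$ of $K_m(\h)$ agree on $K_l$. Their quotient is therefore $k\mapsto\wt(\overline\lambda(X_k))$ for some $\lambda\in\g_O^*$. Choose $f_1\in I$ with $df_1=\lambda$, and put
$$
 \beta'=\beta+\varpi^m\lambda,\qquad f'=f+\varpi^mf_1.
$$
Then $\overline{f'}=\overline f$ and $\varphi_{f'}(k)=\varphi_f(k)\,\wt(\overline\lambda(X_k))$. Thus
$$
 \Sigma(k)=\varphi_{f'}(k)\,\sigma(X_k)
$$
is a representation of $K_m(\q)$ on which $K_m(\h)$ acts by $\psi$, and $\pi_\psi=\Ind_{K_m(\q)}^{K_m}\Sigma$.

Let $\mathcal P$ and $\mathcal P'$ be the inverse images of $P$ in $G_\beta^\flat(O_r)$ and $G_{\beta'}^\flat(O_r)$. By Proposition \ref{prop:stabilizer} both are commutative. They have the same image in $G_m$, because $\beta'\equiv\beta\pmod{\p^m}$. So $\mathcal PK_m=\mathcal P'K_m$.

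Let $c\in\mathcal P'$. Then $\overline c\in N(\F)$ acts trivially on $L$. Lemma \ref{lem:invariance}, applied to $\beta'$ and $f'$, gives
$$
 \Sigma(ckc^{-1})=\Sigma(k)\qquad(k\in K_m(\q)).
$$
The group $\mathcal P'\cap K_m$ lies in $K_m(\h)$, so it acts on $\Sigma$ by $\psi$. Extend $\psi|_{\mathcal P'\cap K_m}$ to a character $\theta'$ of $\mathcal P'$. Then $ck\mapsto\theta'(c)\Sigma(k)$ is a representation of $\mathcal P'K_m(\q)$. Inducing it, we obtain an extension $\widetilde\pi$ of $\pi_\psi$ to $\mathcal P'K_m=\mathcal PK_m$.

By \eqref{eq:k1-trivial} and Schur's lemma, $\widetilde\pi$ is scalar on $\mathcal P\cap K_1$. Extend this scalar character to a character $\chi$ of $\mathcal P$. Then $\chi^{-1}\widetilde\pi|_{\mathcal P}$ is a linear representation of $P=\mathcal P/\mathcal P\cap K_1$ by intertwining operators of $\pi_\psi$.
\end{proof}

By Proposition \ref{prop:stabilizer}, $\C K_m$ consists of the elements of $G_r(\psi_\beta)$ whose reduction lies in $H^\flat(\F)$. So Proposition \ref{prop:clifford} gives

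\begin{thm}\label{th:regular}
Let $G$ be reductive, $\bb$ smoothly regular and $r\geq2$. Let $\Theta$ be the set of the characters of the commutative group $\C=G_\beta^\flat(O_r)$ which agree with $\psi_\beta$ on $\C\cap K_l$.
\begin{enumerate}
\item The map $\theta\mapsto\sigma_\theta$ is a bijection of $\Theta$ onto $\Irr(\C K_m\mid\psi_\beta)$. The group $\C K_m$ is normal in $G_r(\psi_\beta)$, and the quotient embeds in $H(\F)/H^\flat(\F)$.
\item If $H(\F)=H^\flat(\F)$, then $\C=G_\beta(O_r)$, and $\theta\mapsto\Ind_{\C K_m}^{G_r}\sigma_\theta$ is a bijection of $\Theta$ onto $\Irr(G_r\mid\psi_\beta)$. All these representations have dimension
$$
 (G(\F):H(\F))\cdot q^{(r-2)(\dim\g-\rk G)/2}.
$$
\end{enumerate}
\end{thm}

The dimension is obtained from $(G_r:\C K_m)=(G(\F):H(\F))\,|\g/\h|^{m-1}$.

\begin{rem}\rm
If $G$ is a form of $GL_n$, such as an unramified unitary group, then $H$ is geometrically the unit group of an algebra, hence smooth and connected. So part 2 applies to every regular $\bb$, for every $p$.

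Let $G$ be arbitrary and $p$ very good for $G$. Then $\g^*\simeq\g$ and centralizers are smooth, so regular elements are smoothly regular. The centralizer of the semisimple part of $\bb$ is connected \cite[Th.\,3.14]{Steinberg}, and it is a Levi subgroup $M$. The centralizer in $M$ of a regular nilpotent element is the product of the centre $Z(M)=Z\cdot Z(M)^0$ and a connected group \cite[Ch.\,III]{SpSt}. Hence $H=H^\flat$, and part 2 again applies to every regular $\bb$. In particular Theorem \ref{th:vanishing} proves the conjecture of \cite[2.8]{Takase2}.

The condition in part 2 can fail for small $p$. For $G=SL_2$ and $p=2$, the class of $\mathrm{diag}(1,0)$ in $\g^*=M_2(\F)/\F$ is smoothly regular, and $H$ is the normalizer of the diagonal torus.
\end{rem}

\section{Schur multiplier associated with a matrix over a finite field}
\label{sec:finite}
In this section $\bb$ is an arbitrary element of $\g=M_n(\F)$, and $\wt$ may be any non-trivial additive character of $\F$. Put
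$$
 B(X,Y)=\tr(\bb XY).
$$
The radical of $B(X,Y)-B(Y,X)$ is the centralizer $\h$ of $\bb$. From now on $H$ denotes the finite group $\h^\times$. It acts on $\g$ by conjugation and preserves $B$. So each central character $\kappa$, with stabilizer $H_\kappa$, has a class $c(\kappa)\in H^2(H_\kappa,\CC^\times)$. Our purpose is to decide when all these classes are trivial.

\subsection{}
We first reduce to the nilpotent case, in the spirit of Hill's Jordan decomposition \cite{Hill-J}. Let $\bb=s+e$ with $s$ semisimple, $e$ nilpotent and $se=es$. Then $\F[s]=\prod E_i$ is a product of fields, and $\F^n=\bigoplus M_i$ accordingly. The centralizer of $s$ is $\g_s=\prod\End_{E_i}(M_i)$. Let $s_i\in E_i$ and $e_i\in\End_{E_i}(M_i)$ be the components of $s$ and $e$. The partitions in $(*)$ are the Jordan types of the $e_i$ over $E_i$. We have $H=\prod H_i$, where $H_i$ is the centralizer of $e_i$. We apply the definitions above also to $e_i$, with the field $E_i$ and the character $\tau_i=\wt\circ\mathrm{Tr}_{E_i/\F}$.

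\begin{prop}\label{prop:reduction}
There is an $H$-equivariant bijection $\kappa\mapsto(\kappa_i)$ between the central characters for $\bb$ and the families of central characters for the $e_i$. The intertwining operators can be chosen in the form
$$
 U(g)=U'(g)\otimes\bigotimes_iU_i(g_i)\qquad(g=(g_i)\in H_\kappa),
$$
where $U_i$ is attached to $\kappa_i$ and $U'$ is a linear representation of $H$.
\end{prop}
\begin{proof}
Put $\g'=[s,\g]$. The decomposition $\g=\g_s\oplus\g'$ is $H$-stable, and $B(\g_s,\g')=B(\g',\g_s)=0$. So $\mathfrak A(\g)=\mathfrak A(\g_s)\otimes\mathfrak A(\g')$. Since $\h\subset\g_s$, the space $\g'$ has a unique irreducible $B$-representation. We claim that its class on $H$ is trivial.

Let $P$ be a Sylow $p$-subgroup of $H$. It has non-zero fixed vectors in every non-zero $P$-stable subquotient of $\F^n$. So the $\F[\bb]$-module $\F^n$ has a $P$-stable composition series on whose factors $P$ acts trivially. Let $\q\subset\g$ be the stabilizer of this flag and $\n$ its nilpotent radical. Then $\bb,s\in\q$ and $P\subset1+\n$, and $B(\q,\n)=B(\n,\q)=0$. The spaces $\q$ and $\n$ are stable under $\mathrm{ad}\,s$, so they decompose along $\g_s\oplus\g'$. Put $\q'=\q\cap\g'$ and $\n'=\n\cap\g'$.

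The trace form is non-degenerate on $\g'$, and $\n'$ is the annihilator of $\q'$ there. So $|\g'/\q'|=|\n'|$. The elements $\bb$ and $s$ have the same image in $\q/\n$, so the alternating form is non-degenerate on $\q'/\n'=[s,\q/\n]$. The group $P$ acts trivially on $\q'/\n'$. Now Lemma \ref{lem:induction}, applied to $\n'\subset\q'\subset\g'$, proves the claim and gives $U'$.

On the factor $\End_{E_i}(M_i)$ the cocycle $\wt\circ B$ is
$$
 \tau_i(s_i\tr XY)\cdot\tau_i(\tr e_iXY),
$$
with traces over $E_i$. Extend the character $1+t^2y\mapsto\tau_i(s_iy)$ to a character $\chi_0$ of the commutative group $(E_i[t]/t^3)^\times$, and put $\chi(X)=\chi_0(\det(1+tX))$. Since $(1+tX)(1+tY)\equiv(1+t(X+Y))(1+t^2XY)\pmod{t^3}$, we have
$$
 \chi(X)\chi(Y)=\tau_i(s_i\tr XY)\,\chi(X+Y).
$$
The function $\chi$ is invariant under conjugation. So multiplication by $\chi$ identifies the representations for $e_i$ with those for $s_i+e_i$, without changing the intertwining operators.
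\end{proof}

\subsection{}\label{subsec:model}
Until Theorem \ref{th:classification} we assume that $\bb=e$ is nilpotent. Then $B(\h,\h)=0$, because $eXY$ is nilpotent for $X,Y\in\h$. So the central characters are the functions $\kappa_\lambda(X)=\wt(\tr\lambda X)$ on $\h$, with $\lambda\in\g$. Put
$$
 \h_\lambda=\{X\in\h\mid\tr(\lambda[X,Y])=0\text{ for all }Y\in\h\}.
$$
Since $gYg^{-1}-Y=[g,Yg^{-1}]$, the stabilizer of $\kappa_\lambda$ is $H_\lambda=H\cap\h_\lambda$.

We use subsection \ref{subsec:heisenberg} for the ring $R=\F[[t]]$, with $r=3$, $\beta=e$ and $\tau(\sum a_it^i)=\wt(a_{-1})$. Thus $K_1\subset GL_n(R/t^3)$, and we regard $H$ as a group of constant matrices. Put
$$
 e_\lambda=e+t\lambda,\qquad\varphi_\lambda(k)=\tau\left(t^{-3}\tr(e_\lambda(k-1))\right)\quad(k\in K_1).
$$
Let $\Pi_\lambda(k)=\varphi_0(k)\pi_{\kappa_\lambda}(X_k)$. The group $K_1(\h)$ acts on $\Pi_\lambda$ by the character $\varphi_\lambda$. As $\varphi_0$ is $H$-invariant, $c(\kappa_\lambda)$ is trivial on a subgroup $S\subset H_\lambda$ if and only if $\Pi_\lambda$ extends to $S\ltimes K_1$.

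Let $\q$ be the stabilizer of the flag $(\ker e^j)_j$ and $\n$ its nilpotent radical. Then $e\in\n$, so $B(\q,\q)=0$. Moreover $\h\subset\q$, and
$$
 \dim\h=\sum_j\big(\dim\ker e^j-\dim\ker e^{j-1}\big)^2=\dim\q/\n.
$$
So $|\g/\q|=|\g/\h|^{1/2}$. By Lemma \ref{lem:induction}, the character $\varphi_\lambda$ of $K_1(\q)$ satisfies
\begin{equation}
 \Pi_\lambda=\Ind_{K_1(\q)}^{K_1}\varphi_\lambda.
\label{eq:induced}
\end{equation}
Finally put
$$
 S_\lambda=\{g\in GL_n(R/t^3)\mid ge_\lambda\equiv e_\lambda g\pmod{t^2}\}.
$$
This group normalizes $K_1(\q)$ and preserves $\varphi_\lambda$, and $S_\lambda\cap K_1=K_1(\h)$. If $X_0+tX_1$ commutes with $e_\lambda$ modulo $t^2$, then $X_0\in\h$ and $[\lambda,X_0]=-[e,X_1]$. As $\tr([e,X_1]\h)=0$, it follows that $X_0\in\h_\lambda$. In particular $S_\lambda$ reduces into $H_\lambda$.

\begin{prop}\label{prop:generic}
If $\dim\h_\lambda=n$, then $c(\kappa_\lambda)$ is trivial.
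\end{prop}
\begin{proof}
The centralizer $\mathcal A$ of $e_\lambda$ in $M_n(R)$ is a direct summand of rank at least $n$. We have just seen that $\mathcal A/t\mathcal A\subset\h_\lambda$. So the rank is $n$ and $\mathcal A/t\mathcal A=\h_\lambda$. Thus $e_\lambda$ is regular over $\F((t))$, and $\mathcal A$ is commutative. The image $A\subset S_\lambda$ of $\mathcal A^\times$ maps onto $H_\lambda$. Extend $\varphi_\lambda|_{A\cap K_1}$ to a character $\theta$ of $A$. Then $ak\mapsto\theta(a)\varphi_\lambda(k)$ is a character of $AK_1(\q)$. By \eqref{eq:induced} it induces an extension of $\Pi_\lambda$ to $AK_1=H_\lambda\ltimes K_1$.
\end{proof}

\subsection{}
We can now treat the three types which occur in $(*)$.

\begin{prop}\label{prop:good}
If $e$ has Jordan type $(n)$, $(n-1,1)$ or $(1^n)$, then $c(\kappa_\lambda)$ is trivial for all $\lambda$.
\end{prop}
\begin{proof}
For the type $(1^n)$ the representations $\pi_{\kappa_\lambda}$ are one-dimensional. For the type $(n)$ we have $\h_\lambda=\h=\F[e]$, and Proposition \ref{prop:generic} applies.

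Let the type be $(n-1,1)$ with $n\geq3$, and write $M=\F^n=\F[e]v\oplus\F w$ with $ew=0$. Define $\varepsilon,\alpha,\gamma\in\h$ by
$$
 \varepsilon:(v,w)\mapsto(0,w),\qquad\alpha:(v,w)\mapsto(w,0),\qquad\gamma:(v,w)\mapsto(0,e^{n-2}v).
$$
Then $\h=\F[e]\oplus\F\varepsilon\oplus\F\alpha\oplus\F\gamma$ has dimension $n+2$, and $\F[e]$ is central. So the alternating form $\tr(\lambda[X,Y])$ on $\h$ has rank $2$ or $0$. If the rank is $2$, we apply Proposition \ref{prop:generic}.

Suppose that the rank is $0$, so that $\kappa_\lambda$ is trivial on $[\h,\h]$. The restriction $e_1$ of $e$ to $eM$ is regular nilpotent of size $n-2$. For $X\in\h$ let $X_1\in\F[e_1]$ and $X_2$ be the maps induced on $eM$ and on $M/eM$. The linear map
$$
 \h\longrightarrow\F[e_1]\times\F,\qquad X\longmapsto(X_1,\tr X_2)
$$
is surjective and vanishes on $[\h,\h]$. Its kernel has dimension $3$. Since $[\varepsilon,\alpha]=\alpha$, $[\gamma,\varepsilon]=\gamma$ and $[\gamma,\alpha]=e^{n-2}$, the kernel equals $[\h,\h]$. Hence
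$$
 \kappa_\lambda(X)=\kappa_1(X_1)\,\wt(a\tr X_2)
$$
with $a\in\F$ and a central character $\kappa_1$ for $e_1$.

Let $V_1\subset\g$ be the stabilizer of $eM$ and $V_2$ its nilpotent radical. Then $V_1/V_2=\End(eM)\times\End(M/eM)$, and $e$ has image $(e_1,0)$. Put $\sigma(X_1,X_2)=\pi_{\kappa_1}(X_1)\,\wt(a\tr X_2)$. The group $H$ acts on the first factor through $\F[e_1]^\times$, so the class of $\sigma$ is trivial by the regular case. Since
$$
 |\g/V_1|\cdot\dim\sigma=q^{2(n-2)+(n-2)(n-3)/2}=q^{(n^2-n-2)/2}=|\g/\h|^{1/2},
$$
Lemma \ref{lem:induction} completes the proof.
\end{proof}

\subsection{}
For every other type there is a non-trivial multiplier, supported on two commuting elements.

\begin{prop}\label{prop:bad}
Suppose that the Jordan type of $e$ is not $(n)$, $(n-1,1)$ or $(1^n)$. Then there are $\lambda\in\g$ and commuting elements $\overline g,\overline h\in H_\lambda$ such that $U(\overline g)$ and $U(\overline h)$ do not commute.
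\end{prop}
\begin{proof}
The type contains either two parts $a\geq b\geq2$, or three parts $a,1,1$ with $a\geq2$. We define a free $R$-module $M_2$, an endomorphism $\beta_2$, elements $w\in M_2$ and $w^*\in M_2^*$, and a monic polynomial $\Phi$ of degree $a$, as follows.
\begin{enumerate}
\item In the first case, $M_2=R[x]/(x^b-t)$ with basis $1,\dots,x^{b-1}$, and $\beta_2$ is multiplication by $x$. We put $w=x^{b-1}$ and $\Phi=x^{a-b}(x^b-t)-tx$, and $w^*$ is the coefficient of $1$.
\item In the second case, $M_2=Rw\oplus Rw'$ with $\beta_2w=tw'$ and $\beta_2w'=0$. We put $\Phi=x^a-tx$, and $w^*$ is the coefficient of $w'$.
\end{enumerate}
In both cases
\begin{equation}
\begin{gathered}
 \Phi(\beta_2)=-t\beta_2,\qquad w^*(w)=0,\qquad w^*(\beta_2w)=t,\\
 \Phi\equiv x^a,\qquad\beta_2w\equiv0,\qquad w^*\beta_2\equiv0\pmod t.
\end{gathered}
\label{eq:data}
\end{equation}
Let $M_1=R[x]/(\Phi)$ with basis $1,\dots,x^{a-1}$, and let $\beta_1$ be multiplication by $x$. Let $\beta_3$ be the constant matrix, acting on a module $M_3$, formed by the remaining Jordan blocks of $e$. In a suitable basis of $\F^n$ we have $\beta_1\oplus\beta_2\oplus\beta_3=e+t\lambda=e_\lambda$ with $\lambda\in\g$.

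Write $(\Phi(x)-\Phi(y))/(x-y)=\sum_{j<a}x^j\Phi_j(y)$. Define $\alpha:M_1\to M_2$ and $\gamma:M_2\to M_1$ by
$$
 \alpha(x^j)=\beta_2^jw\quad(0\leq j<a),\qquad\gamma(v)=\sum_{j<a}w^*(\Phi_j(\beta_2)v)\,x^j,
$$
and extend both by $0$ on the other summands. Then $\alpha^2=\gamma^2=0$. The commutator $[e_\lambda,\alpha]$ annihilates $x^j$ for $j<a-1$, and
\begin{align*}
 [e_\lambda,\alpha](x^{a-1})&=\Phi(\beta_2)w=-t\beta_2w,\\
 [e_\lambda,\gamma](v)&=-w^*(\Phi(\beta_2)v)\cdot1=t\,w^*(\beta_2v)\cdot1\qquad(v\in M_2).
\end{align*}
By \eqref{eq:data}, $\alpha$ and $\gamma$ commute with $e_\lambda$ modulo $t^2$, and
\begin{equation}
 \tr\big(e_\lambda(\gamma\alpha-\alpha\gamma)\big)=\tr([e_\lambda,\gamma]\alpha)=t\,w^*(\beta_2w)=t^2.
\label{eq:trace}
\end{equation}
Modulo $t$ the two maps are
\begin{equation}
 \overline\alpha(1)=w,\qquad\overline\alpha(x^j)=0\quad(j>0),\qquad\overline\gamma(v)=w^*(v)x^{a-1}.
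\label{eq:reductions}
\end{equation}
Hence $\overline\alpha\,\overline\gamma=\overline\gamma\,\overline\alpha=0$.

Choose $u\in\F$ with $\wt(u)\neq1$, and put $g=1+u\gamma$ and $h=1+\alpha$. These elements lie in $S_\lambda$, and $\overline g,\overline h\in H_\lambda$ commute. So $z=ghg^{-1}h^{-1}$ lies in $S_\lambda\cap K_1=K_1(\h)$. Explicitly,
$$
 z=1+u(\gamma\alpha-\alpha\gamma)+u\,\alpha\gamma\alpha-u^2\gamma\alpha\gamma+u^2(\gamma\alpha)^2.
$$
The matrices $e_\lambda\alpha\gamma\alpha$ and $e_\lambda\gamma\alpha\gamma$ have no diagonal blocks, so their traces vanish. We have $\gamma\alpha=t\delta$, where $\overline\delta\in\h$ because $\gamma\alpha$ commutes with $e_\lambda$ modulo $t^2$. So
$$
 \tr(e_\lambda(\gamma\alpha)^2)\equiv t^2B(\overline\delta,\overline\delta)=0\pmod{t^3}.
$$
Together with \eqref{eq:trace} this gives $\varphi_\lambda(z)=\wt(u)\neq1$.

Suppose that $U(\overline g)$ and $U(\overline h)$ commute. Then the cocycle is symmetric on the commutative group $S=\langle\overline g,\overline h\rangle$, so its class is trivial there. Hence $\Pi_\lambda$ extends to $S\ltimes K_1$, which contains $g$ and $h$. By \eqref{eq:induced} and Frobenius reciprocity, the $\varphi_\lambda$-eigenspace of $K_1(\q)$ in $\Pi_\lambda$ is a line. Both $g$ and $h$ preserve this line, so $z$ acts trivially on it. This contradicts $\varphi_\lambda(z)\neq1$.
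\end{proof}

Propositions \ref{prop:reduction}, \ref{prop:good} and \ref{prop:bad} give

\begin{thm}\label{th:classification}
Let $\F$ be any finite field and $\bb\in M_n(\F)$. The classes $c(\kappa)\in H^2(H_\kappa,\CC^\times)$ are trivial for all $\kappa$ if and only if $\bb$ satisfies $(*)$.
\end{thm}

Every $\bb$ satisfies $(*)$ when $n\leq3$. For $n=4$ the exceptions are the matrices with a single eigenvalue and Jordan type $(2,2)$ or $(2,1,1)$.

\section{Non-regular characters of $GL_n(O)$}
\label{sec:gln}

\subsection{}
Let $G=GL_n$ and $\beta\in M_n(O)$. The scheme $G_\beta$ is smooth if and only if the centralizer of $\beta$ in $M_n(O)$ maps onto $\h$. We assume this, and put $\C=G_\beta(O_r)$. Then $\C$ maps onto $H$, and $G_r(\psi_\beta)=\C K_m$.

Let $r$ be odd and take $f(g)=\tr(\beta(g-1))$. Then $B_f$ is the form $B$ of section \ref{sec:finite}, and $\varphi_f$ is invariant under $\C$. So if $\psi$ corresponds to $\kappa$ by \eqref{eq:dictionary}, then $\overline\C_\psi=H_\kappa$, and the intertwining operators of $\pi_\psi$ are those of $\pi_\kappa$. In particular
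$$
 c(\psi)=c(\kappa),
$$
independently of $O$, of $r$ and of the lift $\beta$. Theorem \ref{th:classification} and Proposition \ref{prop:clifford} give

\begin{thm}\label{th:gln}
Let $r\geq2$. Suppose that $G_\beta$ is smooth and that $\bb$ satisfies $(*)$. Then $\xi\mapsto\Ind_{\C K_m}^{G_r}\sigma_\xi$ is a bijection
$$
 \Irr(G_\beta(O_r)\mid\psi_\beta)\longrightarrow\Irr(GL_n(O_r)\mid\psi_\beta).
$$
It multiplies dimensions by $(GL_n(\F):H)\cdot q^{(r-2)(n^2-\dim\h)/2}$.
\end{thm}

\subsection{}
Every $\bb$ has a lift with smooth centralizer. In the notation of Proposition \ref{prop:reduction}, let $O^{(i)}$ be the unramified extension of $O$ with residue field $E_i$. Lift $s_i$ to $\widetilde s_i\in O^{(i)}$. In a Jordan basis, lift $e_i$ to the matrix $\widetilde e_i$ with the same entries $0$ and $1$. Then $\beta=\bigoplus(\widetilde s_i+\widetilde e_i)$ has the required property, and we call it a \emph{standard lift}. For $r=3$ the character $\psi_\beta$ depends only on $\bb$, so at this level the smoothness assumption is no restriction.

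\begin{thm}\label{th:failure}
Suppose that $\bb$ does not satisfy $(*)$, and let $r\geq3$ be odd.
\begin{enumerate}
\item For every lift $\beta$ with $G_\beta$ smooth, some $c(\psi)$ is non-trivial.
\item For a standard lift $\beta$, some $\pi_\psi\in\Irr(K_m\mid\psi_\beta)$ does not extend to its stabilizer in $GL_n(O_r)$.
\item If $O=\F[[\varpi]]$, $r=3$ and $\beta=\bb$ is a constant matrix, then
$$
 \sharp\Irr(GL_n(O_3)\mid\psi_\beta)<\sharp\Irr(G_\beta(O_3)\mid\psi_\beta).
$$
\end{enumerate}
\end{thm}
\begin{proof}
Part 1 follows from Theorem \ref{th:classification}.

For part 2, apply Proposition \ref{prop:bad} to a component $e_i$ which violates $(*)$. In the Jordan basis used there, the maps \eqref{eq:reductions} are elementary matrices. Their lifts $\widetilde\alpha,\widetilde\gamma$ with entries $0$ and $1$ commute with $\widetilde e_i$, and satisfy $\widetilde\alpha\widetilde\gamma=\widetilde\gamma\widetilde\alpha=0$. So $\overline g$ and $\overline h$ lift to commuting elements of $\C_\psi$. By Proposition \ref{prop:reduction} their intertwining operators do not commute. Hence $\pi_\psi$ has no extension to $\C_\psi K_m$.

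In part 3 we have $\C=H\ltimes(\C\cap K_1)$ and $G_3(\psi_\beta)=H\ltimes K_1$. Both sets are partitioned according to the $H$-orbits in $Y(\psi_\beta)$. Let $H_\psi$ be the stabilizer of $\psi$. The contribution of its orbit to the right side is the number of conjugacy classes of $H_\psi$. Its contribution to the left side is the dimension of the centre of the group algebra of $H_\psi$ twisted by $c(\psi)^{-1}$. This dimension is the number of conjugacy classes of those $g\in H_\psi$ for which $U_\psi(g)$ commutes with $U_\psi(h)$ whenever $h\in H_\psi$ commutes with $g$. It never exceeds the number of all conjugacy classes. By Propositions \ref{prop:reduction} and \ref{prop:bad}, it is smaller for some $\psi$.
\end{proof}

\end{document}
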